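\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\RLX}{\mathsf{RLX}}
\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\est}{\mathsf{est}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\name}[1]{\langle #1\rangle}

\title{The Price of Random Access to the Burrows--Wheeler Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random access to a text that is stored in the space of its \texttt{bzip}-style compression: the Burrows--Wheeler transform (BWT), followed by move-to-front, run-length and entropy coding. How many extra bits are needed if every character must be recoverable with $t$ memory probes?

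Sinha and Weinstein (STOC'19) showed that $\tilde O(n/t)+n^{0.9}$ extra bits suffice for a text of length $n$. They proved a lower bound of $\Omega(n/t^2)$ for ``symmetric'' data structures, which must also evaluate the BWT permutation and its inverse, and left the unrestricted problem open.

We show that every cell-probe data structure needs $\tilde\Omega(n/t)$ extra bits, already over a ternary alphabet, for all $t$ up to a fixed power of $n$. In this range the optimal redundancy is therefore $\tilde\Theta(n/t)$. In particular, the exponential tradeoff known for zeroth-order compression is impossible for the BWT, and redundancy $n^{1-\Omega(1)}$ forces polynomial query time. The proof rests on a general lower bound for storing families of strings in which small corruptions have short refutations.
\end{abstract}

\section{Introduction}

Suppose that a long text $x\in\Sigma^n$ has been archived with a compressor based on the Burrows--Wheeler transform \cite{BW94}, and that a user asks for the single character $x_i$. There are two obvious ways to serve such requests. One is to keep only the compressed file, of $\RLX(x)$ bits,\footnote{The benchmark $\RLX$ is defined in Section \ref{sec:bench}. Logarithms denoted $\lg$ are in base 2, and the notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides factors of $\lg^{O(1)}n$.} and invert the transform. Inversion produces one character after another, so this takes linear time. The other is to keep the text uncompressed, which makes queries trivial and gives up the compression.

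The FM-index \cite{FM05} interpolates between the two. For regularly spaced positions of the text, it records a checkpoint from which inversion can be resumed. Sinha and Weinstein \cite{SW19} refined this approach and obtained query time $O(t)$ with
\begin{equation}\label{eq:upper}
\RLX(x)+\tilde O(n/t)+n^{0.9}
\end{equation}
bits of space. The number of bits beyond $\RLX(x)$ is called the \emph{redundancy}.

For simpler compressors, checkpoints are far from optimal. P\v{a}tra\c{s}cu \cite{Pat08} showed that the redundancy over the zeroth-order entropy can decrease \emph{exponentially} with the query time. Sinha and Weinstein showed the same for counting pattern occurrences in the space $\RLX(x)$. This leaves the central question of their paper \cite[Problem 1]{SW19}:
\begin{quote}
How much redundancy over the compressed BWT is needed in order to read any character of the text in time $t$?
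\end{quote}
They proved a lower bound of $\Omega(n/t^2)$ for data structures that can also find the position in the BWT of a given text character, and the position in the text of a given BWT character. They asked whether this \emph{symmetry} restriction can be removed. The restriction matters because a data structure that only reports characters need not represent the BWT at all.

\subsection{Main Results}

Our main result is that the linear tradeoff in \eqref{eq:upper} is optimal up to logarithmic factors, with no restriction on the data structure.

\begin{theorem}[Informal]\label{thm:informal}
Let $\Sigma$ be a fixed alphabet with at least three letters. Suppose that a cell-probe data structure stores every $x\in\Sigma^n$ in $\RLX(x)+r$ bits, and reports any $x_i$ by probing $t$ cells of $\Theta(\lg n)$ bits. Then $r=\tilde\Omega(n/t)$, provided that $t\le n^c$ for an absolute constant $c>0$.
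\end{theorem}

The formal statement is Theorem \ref{thm:main}. Together with \eqref{eq:upper}, it answers the question above.

\begin{corollary}
For every fixed alphabet with at least three letters and every $t\le n^c$, the optimal redundancy for query time $O(t)$ is $\tilde\Theta(n/t)$, both on the word-RAM and in the cell-probe model.
\end{corollary}

The theorem also separates searching from reading. For a small constant $\varepsilon>0$, redundancy $n^{1-\varepsilon}$ suffices to count the occurrences of a pattern in $O(\lg n)$ time per pattern symbol \cite[Theorem 2]{SW19}. With the same redundancy, reading one character of the text takes time $n^{\Omega(1)}$.

We derive Theorem \ref{thm:informal} from a statement that does not mention the BWT. Call a family of strings \emph{brittle} if, after a few symbols of a member are changed, one can point to a small set of positions which proves that the result is not a member. (Definition \ref{def:brittle} also allows a few exceptional positions.)

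\begin{theorem}[Informal]
Suppose that a brittle family $\cF$, with proofs of size $q$, is stored in $S$ bits so that each symbol can be decoded with $T$ bit probes. Then $S\ge\lg|\cF|+\Omega(S/(qT))$.
\end{theorem}

\begin{remark}
We have not optimized the constant $c$ or the logarithmic factors, and both are far from the best one could hope for. The proof does not cover binary texts. For these, $\RLX$ is governed by the choice of code for the run lengths.
\end{remark}

\subsection{Technical Overview}

\paragraph{From short proofs to redundancy.}
Take the memory that represents a string, and flip one bit. A typical bit is probed by few queries, so few decoded symbols change. If at least one symbol changes, brittleness gives $q$ queries whose answers are jointly impossible. These queries probe at most $qT$ bits, so the value of the flipped bit is forced by fewer than $qT$ others. By the coding lemma of Paturi, Pudl\'ak and Zane \cite{PPZ99}, a set of memories with $\Omega(S)$ such bits has density $2^{-\Omega(S/(qT))}$, which is the claimed redundancy.

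The argument fails for flips that change no answer. We therefore replace each memory by one of \emph{minimum Hamming weight} that gives the same answers. After this step, turning a one into a zero always changes some answer.

\paragraph{The hard texts.}
We need a brittle family on which $\RLX$ wastes almost nothing. Our texts list the routes of many walkers through a layered network. At each vertex the walkers form a queue. They are dealt to three outgoing edges according to a ternary word, which is a random walk on a triangle that rarely reverses direction. The BWT of the text consists of these words and a few long runs, so $\RLX$ pays almost exactly the entropy of the words.

\paragraph{Why the texts are brittle.}
The dealing is nearly periodic. As a result, the last few edges of a walker predict its place in the queue, and walkers that go on to take the same edges are evenly spaced in the queue. Now suppose that a corrupted text sends a walker to a vertex whose legitimate visitors are all uncorrupted. Unless it is near an end of the queue, the intruder is too close to one of them. This can be certified by reading $O(\lg^2n)$ edges.

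To escape such a certificate, the rerouted walkers must essentially use each other's vacated routes. Each of them must also return to its own route. These requirements force a small subgraph of the network to have many cycles relative to the length of its description, and a random network has few such subgraphs.

\subsection{Related work}

The closest work is \cite{SW19}. Its lower bound adapts Golynski's cell-elimination argument \cite{Gol09}, which relies on having two mutually inverse types of queries. That bound loses no logarithmic factors, so ours does not subsume it for very small $t$. For a fixed context length, constant-time access is possible within $o(n)$ bits of the high-order empirical entropy \cite{FV07}. The benchmark $\RLX$ is more demanding, as it also exploits long contexts.

Chen, Verbin and Yu \cite{CVY12} proved lower bounds for random access to grammar-compressed and BWT-compressed strings. See Duyster and Kociumaka \cite{DK26} for recent tradeoffs for grammars. These results allow much more space than we do, and the resulting bounds on query time are at most logarithmic in the length of the text.

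In the succinct regime, G\'al and Miltersen \cite{GM07} proved linear tradeoffs between redundancy and time for problems whose answers form a good error-correcting code, such as polynomial evaluation. Our criterion needs much less distance, and asks for short proofs of non-membership in exchange. For rank queries, the optimal tradeoff is exponential \cite{Pat08,PV10}.

Two ingredients of our general bound come from the study of $k$-CNF formulas in \cite{PPZ99}: the coding lemma, and the observation that a minimal solution is isolated in the directions of its ones. Our queues are ordered by reversed histories, as in Durbin's positional BWT \cite{Dur14}.

\section{Preliminaries}

\subsection{The Burrows--Wheeler Transform}

Append to $x$ a new symbol $\$$ that is smaller than all letters, and sort the cyclic rotations of $x\$$ lexicographically. The string $\BWT(x)$ lists, in this order, the symbol that cyclically precedes each rotation. We will use the fact that the rotations with a given prefix are consecutive in this order.

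\emph{Move-to-front} coding maintains a list of all symbols. It replaces each symbol of its input by the current index of that symbol in the list, counting from $0$, and then moves the symbol to the front.

\subsection{Space Benchmarks}\label{sec:bench}

Following \cite{SW19}, apply move-to-front coding to $\BWT(x)$. Encode each maximal run of zeros by its length, using $O(\lg n)$ bits, and encode the nonzero entries at their zeroth-order empirical entropy. The total number of bits is $\RLX(x)$.

We use only the following consequence of Gibbs' inequality. If there are $R$ runs of zeros, then for every probability distribution $P$ on the nonzero values,
\begin{equation}\label{eq:rlx}
\RLX(x)\le\sum_{\text{nonzero entries }e}\lg\frac1{P(e)}+O\big((R+1)\lg^2n\big).
\end{equation}
The same inequality holds if the binary digits of the run lengths are also passed to the entropy coder, as two new symbols of probability $1/n$ each. Our lower bound therefore covers that variant too.

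\subsection{Cell-Probe Model and Succinct Data Structures}

The memory is a bit string, divided into cells of $w$ bits. A query adaptively probes at most $t$ cells, and computation is free. The query algorithm may depend arbitrarily on $n$ and on the length of the memory, so lookup tables that do not depend on the input are free as well.

We will run query algorithms on strings that are not legal memories. By stopping after $t$ probes, we may assume that they return some answer on every string of the given length.

\section{A Lower Bound for Brittle Families}

\subsection{Warmup: Counting Isolated Strings}

Let $\cX\subseteq\{0,1\}^S$. For $X\in\cX$, let $X^{\oplus i}$ denote $X$ with bit $i$ flipped. We say that $i$ is \emph{$\kappa$-critical} for $X$ if there is a set of at most $\kappa$ coordinates on which $X^{\oplus i}$ agrees with no member of $\cX$. Such a set necessarily contains $i$. The following is the satisfiability coding lemma, whose proof we include for completeness.

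\begin{lemma}[\cite{PPZ99}]\label{lem:ppz}
At most $2^{S-Y/\kappa}$ members of $\cX$ have $Y$ or more $\kappa$-critical coordinates.
\end{lemma}

\begin{proof}
Fix an order of the coordinates. Generate a member of $\cX$ bit by bit in this order, tossing a fair coin whenever both values can be completed to a member of $\cX$. If $F(X)$ bits of $X$ are generated without a toss, then $X$ has probability $2^{F(X)-S}$. Thus $\sum_{X\in\cX}2^{F(X)-S}=1$.

Now choose the order uniformly at random. A critical coordinate is last in its set with probability at least $1/\kappa$, and in that case it needs no toss. So each string counted by the lemma has $\mathbb E[F(X)]\ge Y/\kappa$. By convexity, it contributes at least $2^{Y/\kappa-S}$ to the expected sum.
\end{proof}

\subsection{General Data Structures}

\begin{definition}[Brittle families]\label{def:brittle}
Let $\cF\subseteq\Gamma^N$ be nonempty. A \emph{refutation} of $\tZ\in\Gamma^N$ is a set of positions on which $\tZ$ agrees with no member of $\cF$.

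The family is \emph{$(L,\mu,q)$-brittle} if every $Z\in\cF$ has a set of at most $\mu$ \emph{exceptional} positions with the following property. Every $\tZ\ne Z$ that differs from $Z$ in at most $L$ positions, none of them exceptional, has a refutation of size at most $q$.
\end{definition}

Every nonempty subfamily of a brittle family is brittle with the same parameters.

\begin{theorem}\label{thm:brittle}
Let $\cF\subseteq\Gamma^N$ be $(L,\mu,q)$-brittle. Suppose that each member of $\cF$ is stored in $S$ bits, so that each symbol can be decoded with $T$ adaptive bit probes. If $L\ge16NT/S$ and $\mu\le S/(16T)$, then
\[
S-\lg|\cF|\ \ge\ \frac{S}{8qT}-1 .
\]
\end{theorem}

\begin{proof}
The $N$ queries define a map $\{0,1\}^S\to\Gamma^N$. For each $Z\in\cF$, choose a preimage of minimum Hamming weight, and let $\cX$ be the set of chosen strings. Then $|\cX|=|\cF|$.

If $|\cF|<2^{0.82S+1}$, the theorem already holds. Otherwise at least half of the members of $\cX$ have weight at least $S/4$, because at most $2^{0.82S}$ strings have smaller weight. Fix such a member $X$, and let $Z$ be its image.

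Run all $N$ queries on $X$. At most $NT/L\le S/16$ bits are probed by more than $L$ queries. At most $\mu T\le S/16$ bits are probed by queries to exceptional positions of $Z$. Hence at least $S/8$ coordinates $i$ with $X_i=1$ are of neither kind.

For such an $i$, let $\tZ$ be the image of $X^{\oplus i}$. By the minimality of $X$, we have $\tZ\ne Z$. A query that does not probe $i$ on $X$ keeps its answer, so $\tZ$ differs from $Z$ in at most $L$ positions, none of them exceptional. It therefore has a refutation of size at most $q$.

The queries in this refutation probe at most $qT$ bits of $X^{\oplus i}$. Any string that agrees with $X^{\oplus i}$ on these bits gives the same answers to these queries, and so is not in $\cX$. Thus $i$ is $qT$-critical for $X$. Lemma \ref{lem:ppz} now gives $|\cF|/2\le2^{S-S/(8qT)}$.
\end{proof}

\section{The Lower Bound for the BWT}

In this section we prove our main theorem.

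\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for every fixed alphabet $\Sigma$ with $|\Sigma|\ge3$ and all sufficiently large $n$. Suppose that a deterministic cell-probe data structure stores every $x\in\Sigma^n$ in at most $\RLX(x)+r$ bits, and reports any $x_i$ with $t$ probes to $w$-bit cells. If $1\le tw\le n^{1/3000}$, then
\[
r\ \ge\ \frac{n}{tw\lg^Cn}.
\]
\end{theorem}

Our texts use only three letters $0<1<2$. Let $b=3^k$ be the largest power of three that is at most $n^{1/100}$, and set
\[
D=\lfloor b^{1/10}\rfloor,\qquad \lambda=\lceil\lg n\rceil,\qquad
M=\Big\lfloor\frac{n}{b(D+1)(\lambda+2)}\Big\rfloor,\qquad m=Mb,\qquad N=mD .
\]
Then $D=\Theta(n^{1/1000})$, $M\ge b^{98}$ and $N=\Theta(n/\lg n)$. Finally, let $\eta=(\lg n)^{-A}$, where $A$ is a large absolute constant that is fixed in Lemma \ref{lem:typical}. We assume throughout that $n$ is sufficiently large.

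\subsection{Walks Through a Random Network}

\paragraph{The network.}
There are layers $0,\ldots,D$, each with $M$ vertices. For every $\ell<D$ and $z\in\{0,1,2\}$, a perfect matching of directed edges with \emph{label} $z$ leads from layer $\ell$ to layer $\ell+1$. Parallel edges are allowed.

\paragraph{The words.}
Each vertex $v$ outside the last layer receives an independent random word $y_v=y_1y_2\cdots$, which begins with $012$. Each position $i\ge4$ is independently a \emph{turn} with probability $\eta$. At a turn we set $y_i=y_{i-2}$. Otherwise $y_i$ is the letter different from both $y_{i-1}$ and $y_{i-2}$. In both cases $y_i\ne y_{i-1}$.

\paragraph{The walkers.}
There are $m$ walkers, numbered $1,\ldots,m$. Every vertex $v$ holds a queue of walkers, whose length we denote by $|v|$. The \emph{rank} of a walker is its position in the queue, counting from $1$. In layer $0$, each queue consists of $b$ consecutively numbered walkers, in increasing order.

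The walker of rank $i$ at $v$ takes the edge whose label is the $i$th letter of $y_v$. In the next layer, each queue lists the arrivals with label $0$, then those with label $1$, and then those with label $2$. Each of the three groups keeps its previous order.

The outcome is an $m\times D$ array $Z$, where $Z[j,\ell]$ is the edge by which walker $j$ leaves layer $\ell$. Only the first $|v|$ letters of $y_v$ are used, and from now on we ignore the others. Given the network, $Z$ determines all the queues and all the used letters.

\paragraph{Calm depths.}
Let $v$ be a vertex in a layer $\ell\le D-k$, let $p\in\{0,\ldots,|v|\}$, and let $\zeta=\zeta_0\cdots\zeta_{k-1}$ be a ternary string. We think of $p$ as a cut in the queue and move it along $\zeta$. Set $v_0=v$ and $p_0=p$. Let $v_{i+1}$ be the head of the edge with label $\zeta_i$ out of $v_i$, and let
\[
p_{i+1}=\#\{\text{arrivals at $v_{i+1}$ with label less than $\zeta_i$}\}+\#\{\text{letters $\zeta_i$ among the first $p_i$ of $y_{v_i}$}\}.
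\]
A walker at $v$ is an \emph{$i$-follower} if its next $i$ labels are $\zeta_0,\ldots,\zeta_{i-1}$. Suppose that $\alpha\le p\le\beta$, and move the cuts $\alpha$ and $\beta$ in the same way. Then $\alpha_i\le p_i\le\beta_i$. Moreover, the $i$-followers with ranks in $(\alpha,\beta]$ at $v$ occupy exactly the ranks $(\alpha_i,\beta_i]$ at $v_i$.

Let $g=\lceil2\log_3\lg n\rceil$, so that $\lg^2n\le3^g\le3\lg^2n$. Let $\cD$ be the set of multiples of $g$ in $[0.8k,0.9k]$. We call $d\in\cD$ \emph{calm} for $(v,p,\zeta)$ if, for every $i$ with $d-g\le i<d$, the word $y_{v_i}$ has no turn within distance $2\cdot3^g$ of $p_i$.

\paragraph{Tangles.}
A directed path in the network is \emph{tame} if it is part of the route of a walker, or if all its labels are equal, apart from possibly the first $k+1$ and the last $k+1$. Connectivity, degrees and cycles refer to the underlying undirected multigraph. The \emph{cycle rank} of a connected graph $(V,E)$ is $|E|-|V|+1$, the dimension of its cycle space over $\mathbb F_2$.

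A \emph{tangle} is a connected subgraph that has at most $D$ edges, has cycle rank $\rho\ge1$, and is a union of at most $15\rho$ tame paths.

\begin{lemma}\label{lem:typical}
Let $N'=N-3DM$. For suitable absolute constants $A$ and $C_0$, there is a network for which the following all hold with probability at least $1/2$ over the words.
\begin{itemize}
\item[(T1)] For every word $y_v$ and interval $J\subseteq[1,|v|]$, each letter occurs $|J|/3\pm C_0\sqrt{|J|\lg n}$ times in $J$.
\item[(T2)] For every $(v,p,\zeta)$, more than half of the elements of $\cD$ are calm.
\item[(T3)] There are at most $b^{78}$ tangles.
\item[(T4)] The total number of turns is $\eta N'\pm\sqrt N$.
\end{itemize}
\end{lemma}

We first record two consequences of (T1). The length of a queue is the sum of the numbers of walkers on three edges. So the largest value of $\big||v|-b\big|$ increases by $O(\sqrt{b\lg n})$ per layer. As $D\le b^{1/10}$, every vertex satisfies
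\begin{equation}\label{eq:size}
\big||v|-b\big|\le b^{0.65}.
\end{equation}
It follows that a walker of rank $P$ that takes an edge with label $z$ has new rank $zb/3+P/3\pm O(b^{0.65})$. Apply this $k$ times. If a walker is in layer $\ell\ge k$, and its labels in the preceding layers were $z_{\ell-k},\ldots,z_{\ell-1}$, then
\begin{equation}\label{eq:est}
|\text{rank}-\est|\le b^{0.7},\qquad\text{where}\quad\est:=\sum_{i=1}^kz_{\ell-i}\,3^{k-i}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:typical}]
Choose all the matchings independently and uniformly at random. We show that all four properties hold with probability $1-o(1)$. The lemma then follows by averaging.

\medskip\noindent\emph{Property (T1).}
Let $\omega$ be a primitive cube root of unity, and let $\epsilon_i\in\{\pm1\}$ be $y_i-y_{i-1}$ modulo $3$. A turn reverses this sign, and any other step preserves it. Consider the two linear equations
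\[
\big(1-(1-\eta)\omega^{\epsilon}\big)\gamma_\epsilon-\eta\,\omega^{-\epsilon}\gamma_{-\epsilon}=1\qquad(\epsilon=\pm1).
\]
The diagonal coefficients have modulus at least $1+\eta$, so there is a solution with $|\gamma_{1}|,|\gamma_{-1}|\le1$. For $i\ge3$, the variables $G_i=\gamma_{\epsilon_i}\omega^{y_i}$ satisfy
\[
G_i-\mathbb E[G_{i+1}\mid y_1,\ldots,y_i]=\omega^{y_i}.
\]
Hence $\sum_{i\in J}\omega^{y_i}$ is, up to $O(1)$, a sum of at most $|J|$ martingale differences of modulus at most $2$. By Azuma's inequality, it is $O(\sqrt{|J|\lg n})$ except with probability $n^{-4}$. The indicator of $y_i=z$ equals $\frac13+\frac23\mathrm{Re}\,\omega^{y_i-z}$, so a union bound over all $v$ and $J\subseteq[1,m]$ proves (T1).

\medskip\noindent\emph{Property (T2).}
Fix the network and $(v,p,\zeta)$, and reveal the words layer by layer. The cut $p_i$ is known before the word $y_{v_i}$ is revealed, and different elements of $\cD$ involve disjoint sets of layers. So, conditioned on the outcomes for the smaller elements, each $d\in\cD$ fails to be calm with probability at most
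\[
\theta:=g(4\cdot3^g+1)\eta\le\tfrac14(\lg n)^{3-A}.
\]
The probability that at least half of them fail is at most $(4\theta)^{|\cD|/2}$. Since $|\cD|=\Omega(\lg n/\lg\lg n)$, this is below $n^{-3}$ when $A$ is a large enough constant. There are at most $n^2$ triples $(v,p,\zeta)$.

\medskip\noindent\emph{Property (T3).}
Fix the words. Assuming \eqref{eq:size}, a tame path is determined by its first vertex together with an \emph{instruction}. The instruction gives the starting layer, the length, and either the initial rank of a walker to follow or the sequence of labels. There are at most $D^2(2b+3^{2k+3})\le b^3$ instructions.

Consider a tangle with cycle rank $\rho\le D$ and with $s$ sources (vertices of in-degree zero). Write it as a union of $K=15\rho$ tame paths, allowing repetitions, and note that $s\le K$. We describe the tangle by giving the $K$ instructions and the first vertex of each path. For each source, we name the vertex explicitly for one path that starts there. Every other path points to a path from which its first vertex can be read off: either the chosen path at the same source, or a path that enters that vertex. The number of such descriptions is at most
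\[
\big(b^3(K+1)\big)^KM^s\le b^{60\rho}M^s.
\]

Fix a description, and trace its paths while revealing the network layer by layer. (If the description cannot be carried out, discard it.) In each layer, the tails and labels of the at most $K$ edges in use are determined by what has already been revealed. We reveal the heads of these distinct edges one at a time, and then the rest of the layer. Call it a \emph{collision} when one of these heads equals an earlier one. Each head is uniform among at least $M-K$ vertices, so it is a collision with conditional probability at most $2K/M$.

If the result is a tangle $(V,E)$ with parameters $\rho$ and $s$, then the number of collisions is
\[
|E|-(|V|-s)=\rho-1+s.
\]
At most $KD$ heads are traced, so this has probability at most $(2K^2D/M)^{\rho-1+s}\le(b/M)^{\rho-1+s}$. The expected number of descriptions that produce a tangle with the stated parameters is therefore at most
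\[
\sum_{\rho=1}^{D}\sum_{s=1}^{15\rho}b^{60\rho}M^s\Big(\frac bM\Big)^{\rho-1+s}\le\sum_{\rho\ge1}M\Big(\frac{b^{77}}M\Big)^\rho\le2b^{77}.
\]
By Markov's inequality, there are at most $b^{78}$ such descriptions with probability $1-o(1)$. When (T1) holds, every tangle has a description.

\medskip\noindent\emph{Property (T4).}
Generate the used letters layer by layer from one sequence of independent coins of bias $\eta$. When \eqref{eq:size} holds, exactly the first $N'$ coins are consumed. Now apply Chebyshev's inequality to these coins.
\end{proof}

Fix a network as in Lemma \ref{lem:typical}. Let $\cF$ be the set of arrays $Z$ that satisfy (T1)--(T4).

\subsection{Compressing the Walks}

Give every vertex $v$ a distinct binary name $\name v$ of length $\lambda$. For a walker $j$, let $\name j$ be the number $j$ written in binary with $\lambda$ digits. We identify the edge with tail $v$ and label $z$ with the \emph{block}
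\[
z\,2\,\name v\ \in\ \{0,1,2\}^{\lambda+2}.
\]
Thus $\cF\subseteq\Gamma^N$, where $\Gamma=\Sigma^{\lambda+2}$. The \emph{record} of walker $j$ lists its edges in reverse order, followed by its number:
\[
Z[j,D-1]\;Z[j,D-2]\,\cdots\,Z[j,0]\;\name j .
\]
The text $x(Z)$ is the concatenation of the $m$ records, padded at the beginning with zeros to length $n$. Each entry of $Z$ occupies $\lambda+2$ fixed positions of the text.

\begin{lemma}\label{lem:compress}
We have $\lg|\cF|=\Omega(n/\lg^{A+1}n)$, and every $Z\in\cF$ satisfies
\[
\RLX(x(Z))\le\lg|\cF|+O(n\lg^2n/D).
\]
\end{lemma}

\begin{proof}
Let $B=N'H_2(\eta)$, where $H_2$ is the binary entropy function. An array in $\cF$ with $\tau$ turns has probability $\eta^\tau(1-\eta)^{N'-\tau}$. By (T4),
\begin{equation}\label{eq:B}
\tau\lg\frac1\eta+(N'-\tau)\lg\frac1{1-\eta}=B\pm O(\sqrt n\lg n).
\end{equation}
Since $\cF$ has probability at least $1/2$, we get $\lg|\cF|\ge B-O(\sqrt n\lg n)$. This proves the first claim.

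We next describe $\BWT(x(Z))$. A digit $2$ is immediately followed by a binary digit only when it is the second symbol of a block. Hence the occurrences of $2\name v$ correspond exactly to the walkers at $v$. We sort the rotations into four kinds.

\begin{enumerate}
\item \emph{Rotations that begin with $2\name v$.} For a fixed $v$ these are consecutive, and we claim that they appear in the order of the queue at $v$. In layer $0$ they are compared by $\name j$, so the claim holds. In later layers they are compared first by the label of the incoming edge. If the labels are equal, then so are the previous vertices, and the claim follows by induction. The preceding symbols are the outgoing labels. So these rotations contribute exactly the word $y_v$ to the BWT.

\item \emph{Rotations that begin with $u\,z\,2\name v$,} where $v$ is in a layer $\ell\le D-2$, the edge with tail $v$ and label $z$ has head $v'$, and $u$ is a possibly empty suffix of $\name{v'}$. Every occurrence of $z\,2\name v$ is preceded by $2\name{v'}$. So for fixed $(u,z,v)$, these rotations contribute a run of one symbol. This gives $O(DM\lambda)$ runs.

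\item \emph{Rotations that begin with $0^{2\lambda+2}$.} These start in the padding, and all but one are preceded by $0$. They contribute at most three runs.

\item \emph{All other rotations.} These start at the first symbol or in the last $2\lambda$ symbols of a record, in the last $2\lambda+1$ symbols of the padding, or at $\$$. There are $O(m\lambda)$ of them.
\end{enumerate}
Thus the BWT consists of the $DM$ words $y_v$ and of $O((DM+m)\lambda)=O(n/D)$ runs.

Each word begins with $012$. From its fourth letter on, move-to-front coding outputs $1$ at every turn and $2$ at every other position. This accounts for $N'$ entries. Apart from these, there are $O(n/D)$ nonzero entries and $O(n/D)$ runs of zeros.

Apply \eqref{eq:rlx} with $P(1)=\eta(1-1/n)$ and $P(2)=(1-\eta)(1-1/n)$, spreading the remaining mass evenly over the other values. By \eqref{eq:B}, we obtain $\RLX(x(Z))\le B+O(n\lg^2n/D)$.
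\end{proof}

\subsection{Refuting an Intruder}

We first show that the $d$-followers near a cut are spaced about $3^d$ apart, whenever $d$ is calm.

\begin{lemma}\label{lem:spacing}
Let $Z\in\cF$, let $d$ be calm for $(v,p,\zeta)$, and let $0\le\alpha\le p\le\beta\le|v|$.
\begin{itemize}
\item[(a)] If $\beta-\alpha\le0.9\cdot3^d$, then at most one $d$-follower has its rank at $v$ in $(\alpha,\beta]$.
\item[(b)] If $1.1\cdot3^d\le\beta-\alpha\le1.2\cdot3^d$, then at least one $d$-follower has its rank at $v$ in $(\alpha,\beta]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f_i=\beta_i-\alpha_i$ be the number of $i$-followers in the interval. By (T1), we have $|f_{i+1}-f_i/3|\le C_0\sqrt{f_i\lg n}$, and hence
\[
\big|\sqrt{f_{i+1}}-\sqrt{f_i/3}\big|\le C_0\sqrt{3\lg n}.
\]
Summing a geometric series gives
\[
\sqrt{f_{d-g}}=\sqrt{f_0/3^{d-g}}\pm O(\sqrt{\lg n}).
\]
Since $3^g\ge\lg^2n$, it follows that $f_{d-g}\le3^g$ in case (a), and that $3^g\le f_{d-g}\le2\cdot3^g$ in case (b).

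The numbers $f_i$ do not increase. So in each of the remaining $g$ steps, the interval $(\alpha_i,\beta_i]$ lies within distance $2\cdot3^g$ of $p_i$, and contains no turn. Any three consecutive letters in it are then distinct, which gives $\lfloor f_i/3\rfloor\le f_{i+1}\le\lceil f_i/3\rceil$. Therefore $f_d\le1$ in case (a), and $f_d\ge1$ in case (b).
\end{proof}

Set $q=2k(k+1)$.

\begin{lemma}\label{lem:intruder}
Let $Z\in\cF$ and $\tZ\in\Gamma^N$. Suppose that row $j$ of $\tZ$ is a path through a vertex $v$ in layer $\ell$, where $k\le\ell\le D-k$. Let $W$ be the set of columns $\ell-k,\ldots,\ell+k-1$, and assume that:
\begin{itemize}
\item[(i)] $\tZ[j,\ell]\ne Z[j,\ell]$;
\item[(ii)] every walker that visits $v$ in $Z$ has the same entries in $Z$ and $\tZ$ in the columns $W$;
\item[(iii)] the labels of $\tZ[j,\ell-1]$ and $\tZ[j,\ell-2]$ are different.
\end{itemize}
Then $\tZ$ has a refutation of size at most $q$.
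\end{lemma}

\begin{proof}
Let $p$ be the estimate \eqref{eq:est} computed from row $j$ of $\tZ$ at layer $\ell$. Let $\zeta$ be the next $k$ labels of this row. By (iii), the two leading ternary digits of $p$ differ, so $b/9\le p\le8b/9$.

Consider any $d\in\cD$ that is calm for $(v,p,\zeta)$ in $Z$, and let $R_d=\lceil0.55\cdot3^d\rceil$. Since $3^d\le b^{0.9}$, the interval $(p-R_d,p+R_d]$ lies inside the queue at $v$, by \eqref{eq:size}. By Lemma \ref{lem:spacing}(b), it contains the rank of some $d$-follower $u_d$ in $Z$. Conditions (i) and (ii) imply that $u_d\ne j$.

Our refutation consists of the columns $W$ in row $j$ and in all the rows $u_d$. It has at most $q$ positions. Suppose, for contradiction, that some $Z'\in\cF$ agrees with $\tZ$ on these positions.

In $Z'$, walker $j$ visits $v$ with some rank $P$, and $|P-p|\le b^{0.7}$ by \eqref{eq:est}. Apply (T2) to both arrays. Some $d\in\cD$ is calm both for $(v,p,\zeta)$ in $Z$ and for $(v,P,\zeta)$ in $Z'$.

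By (ii), walker $u_d$ has the same entries in $Z$ and $Z'$ in the columns $W$. So in $Z'$ it visits $v$, it is a $d$-follower, and it has the same estimate as in $Z$. By \eqref{eq:est}, its rank $P'$ in $Z'$ is within $2b^{0.7}$ of its rank in $Z$. As $3^d\ge b^{0.8}$, we conclude that
\[
|P-P'|+1\le R_d+3b^{0.7}+1\le0.9\cdot3^d .
\]
In $Z'$, the interval $(\min(P,P')-1,\max(P,P')]$ thus contains two distinct $d$-followers, namely $j$ and $u_d$. This contradicts Lemma \ref{lem:spacing}(a).
\end{proof}

\subsection{The Family Is Brittle}

\begin{lemma}\label{lem:brittle}
For every integer $L\ge1$, the family $\cF$ is $(L,\mu,q)$-brittle with $\mu=8(k+1)Lm+b^{80}$.
\end{lemma}

\begin{proof}
Fix $Z\in\cF$ and let $\Lambda=2(k+1)L$. Declare $(j,\ell)$ exceptional if $\ell<2\Lambda$, if $\ell>D-2\Lambda$, or if the edge $Z[j,\ell]$ belongs to a tangle. By (T3) and \eqref{eq:size}, the number of exceptional positions is at most $4\Lambda m+b^{78}\cdot D\cdot2b\le\mu$.

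Let $\tZ\ne Z$ differ from $Z$ in at most $L$ positions, none of them exceptional. Suppose that $\tZ$ has no refutation of size at most $q$. We will find a tangle containing the edge $Z[j_0,\ell_0]$, where $(j_0,\ell_0)$ is any one of the changed positions. This will be a contradiction.

Each row of $\tZ$ must be a path that starts at the initial vertex of its walker, since otherwise one or two entries would form a refutation.

\paragraph{Detours.}
A \emph{detour} is a maximal run of consecutive changed positions in one row. It has an \emph{old path} in $Z$ and a \emph{new path} in $\tZ$. The last column is exceptional, hence unchanged. So the two paths start at a common vertex, the \emph{top}, and end at a common vertex, the \emph{bottom}. They have no edge in common.

The \emph{margins} of the detour are the $k$ edges before its top and the $k$ edges after its bottom, on the route of the same walker in $Z$. These edges exist because $\Lambda\ge k$.

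Call a vertex \emph{touched} if it lies on an old path or on a margin. If a vertex $v$ in layer $\ell$ is untouched, then no walker that visits $v$ in $Z$ has a changed entry in columns $\ell-k,\ldots,\ell+k-1$. Lemma \ref{lem:intruder} therefore gives the following.
\begin{quote}
$(*)$ If an interior vertex of a new path is untouched, then the two labels that precede it in that row of $\tZ$ are equal.
\end{quote}

\paragraph{The core.}
The union of all old paths, new paths and margins has at most $2L+2kL=\Lambda$ edges. Also $\Lambda\le D$, since some position is not exceptional. Let $U$ be the connected component of this union that contains $Z[j_0,\ell_0]$. Obtain $G$ from $U$ by repeatedly deleting vertices of degree one.

The graph $G$ is connected, and it contains every subgraph of $U$ of minimum degree at least two. In particular, it contains the old and new paths of every detour in $U$, and so it contains $Z[j_0,\ell_0]$. It also contains every path in $U$ between two vertices of $G$. Let $\rho\ge1$ be the cycle rank of $G$. It remains to cover $G$ by $15\rho$ tame paths.

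The old and new paths of a detour together form a nonzero element of the cycle space of $G$. Detours with distinct tops give linearly independent elements. Indeed, in any collection of them, consider a top in the earliest layer: its two outgoing edges appear in no other member of the collection. So $G$ has at most $\rho$ tops, and by symmetry at most $\rho$ bottoms. Since $\sum_{v\in G}(\deg v-2)=2\rho-2$, it has at most $2\rho-2$ vertices of degree three or more.

Call the vertices of these three kinds \emph{special}, and cut $G$ at the special vertices into \emph{segments}. The interior vertices of a segment have degree two and are not special. The number of segments equals the number of special vertices plus $\rho-1$, and so is at most $5\rho$.

\paragraph{Covering a segment.}
Old and new paths begin and end at special vertices. So a segment that shares an edge or an interior vertex with such a path is contained in that path. A segment contained in an old path is tame.

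Consider any other segment, with vertices $a_0,a_1,\ldots,a_h$ in order. If an interior vertex $a_i$ is touched, then it lies on a margin. Part of this margin is a directed path of at most $k$ edges between $a_i$ and a top or a bottom. This path lies in $G$, so it must run along the segment until it reaches $a_0$ or $a_h$. Thus:
\begin{quote}
$(**)$ Every touched interior vertex is joined to $a_0$ or to $a_h$ by a part of the segment that has at most $k$ edges and is a directed path, in one direction or the other.
\end{quote}
There are now two cases.

Suppose first that the segment lies in a new path, directed from $a_0$ to $a_h$. By $(**)$, the vertex $a_i$ is untouched whenever $k<i<h-k$. By $(*)$, edges $i-1$ and $i$ of the segment then have the same label. So the segment is tame.

Otherwise, all edges of the segment belong to margins, and all its interior vertices are touched. Let $i\le\min(k,h-1)$ be the largest index such that $a_0,\ldots,a_i$ form a directed path in either direction. By $(**)$, the vertices $a_{i+1},\ldots,a_h$ also form such a path, with at most $k$ edges. Together with the edge between $a_i$ and $a_{i+1}$, this covers the segment by at most three directed paths of at most $k$ edges each. Such paths are tame.

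Hence $G$ is a union of at most $15\rho$ tame paths. It is a tangle containing $Z[j_0,\ell_0]$, which is the desired contradiction.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $r\le n$. The texts $x(Z)$ with $Z\in\cF$ are then stored in memories of $O(n)$ different lengths. Let $S$ be the most common length, and let $\cF_0\subseteq\cF$ be the arrays whose memory has this length. Then $\lg|\cF_0|\ge\lg|\cF|-O(\lg n)$. Lemma \ref{lem:compress} gives
\begin{equation}\label{eq:final}
S\ge\lg|\cF_0|=\Omega(n/\lg^{A+1}n)
\qquad\text{and}\qquad
S-\lg|\cF_0|\le r+O(n\lg^2n/D).
\end{equation}

An entry of $Z$ consists of $\lambda+2$ characters of the text, so it can be decoded with $T=(\lambda+2)tw$ bit probes. Set $L=\lceil16NT/S\rceil=\tilde O(tw)$. By Lemma \ref{lem:brittle}, the family $\cF_0$ is $(L,\mu,q)$-brittle, where $q=O(\lg^2n)$ and
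\[
\mu T=\tilde O\Big(\frac{n(tw)^2}{D}+n^{0.8}\,tw\Big)=\tilde O\big(n^{1-1/3000}\big).
\]
In particular $\mu T\le S/16$, so Theorem \ref{thm:brittle} applies. Combining it with \eqref{eq:final}, we obtain
\[
r+O(n\lg^2n/D)\ \ge\ \frac S{8qT}-1\ =\ \Omega\Big(\frac n{tw\lg^{A+4}n}\Big).
\]
Since $D=\Theta(n^{1/1000})$ and $tw\le n^{1/3000}$, the error term on the left is negligible compared with the right-hand side. The theorem follows with $C=A+5$.
\end{proof}

\begin{remark}
The bound extends to randomized query algorithms that err with probability at most $1/3$, with $t$ replaced by $O(t\lg n)$. Repeat each query $O(\lg n)$ times and take the majority, so that the error drops to $1/(2n)$. Some fixed choice of the coins then answers all $n$ queries correctly on at least half of the texts $x(Z)$. The proof above applies to this subfamily.
\end{remark}

\end{document}
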